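# The Universality of Concurrent Interaction: Graph Rewriting with Two Principal Ports

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Lafont's universality theorem from interaction nets to nondeterministic graph rewriting. A fixed multiport interaction system with five symbols, only one of which has two principal ports, implements every finite port graph rewriting system whose left-hand sides are trees. With one more rule, it implements every finite system whose left-hand sides are connected. The translations work cell by cell and need neither identifiers nor fairness assumptions. They introduce no deadlock or divergence, and have constant overhead, both sequential and parallel. The result is tight in two ways: cyclic left-hand sides are beyond all multiport systems, and the coupled similarity we obtain cannot be improved to weak bisimilarity. We also prove that no token machine for these combinators is at once local, anonymous and adequate.

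## 1 Introduction

Interaction nets are a model of computation in which two cells of a graph are rewritten when they meet through their principal ports. Lafont [12] proved that three cells, the *interaction combinators*, simulate every such system. His translation replaces each cell by a fixed net, and preserves termination, complexity and parallelism. Questions about a whole class of models can therefore be asked about a single small system.

Interaction nets are deterministic because their redexes never overlap. Concurrency needs overlaps, and *multiport* interaction nets [1, 16] obtain them by giving a cell several principal ports. Mazza [17] introduced combinators for multiport nets. Dal Lago, Tanaka and Yoshimizu [5] gave these combinators a geometry of interaction which is adequate for may and must termination. They chose them as a canonical representative of concurrent computation.

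How much of concurrency can one such system represent? A general graph rewriting rule synchronises any number of cells, and competes for them with other rules. An implementation by pairwise interactions must find redexes in a changing graph and arbitrate between them. The obvious protocols either deadlock, or retry and thereby diverge. Both defects change the termination behaviour that an adequate semantics is meant to capture.

This paper determines which left-hand sides can be implemented without these defects. We add two cells to Lafont's combinators and obtain a multiport system $\mathbf U$. A second system $\mathbf U^\circ$ has one further rule, for a cell wired to itself. The outcome is:

$$\mathbf U\ \text{ is universal for tree patterns},\qquad \mathbf U^\circ\ \text{ is universal for connected patterns}.$$

For tree patterns, then, no power is gained by allowing more than two principal ports, more than two cells in a redex, or several rules for one redex. Cycles do add power, and the smallest cycle already adds all of it.

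The proof reduces the atomic acquisition of a whole redex to a fixed sequence of acquisitions of at most *two* resources at a time. The sequence is ordered by pairs of positions in the rules, so cells need no names.

We finish with three impossibility results. Two show that the theorem is tight. The third concerns the nonlocal transitions of the machines in [5], which are argued there informally to be unavoidable. We prove a precise version of that claim for $\mathbf U$.

### 1.1 Related Work

The closest results are Lafont's theorem and Mazza's universality theorem for multiport nets ([17, Theorem 6.16], as reported in [5]). According to [5], the latter also holds with only two principal ports. Dorman [7] studies universal systems for concurrent interaction nets as well, and Dorman and Mazza [8] separate the main variants of these nets. Fernández and Khalil [9] add a single two-port cell to interaction nets, and our cell $\chi$ is a relative of theirs.

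The source systems in all these works have binary interactions. We know of no earlier theorem that covers arbitrary patterns. Even for multiport sources, we know of none that combines a finite target, preservation of may and must termination, and constant overhead. Our proofs do not depend on these results, but Section 7.2 follows Lafont's method of codes and decoders.

Port graph rewriting goes back at least to Bawden [3]. Its implementation by binary steps is known as *self-assembly*. Danos and Laneve [6] give a protocol with backtracking, and Laneve and Vitale [13] prove limits on divergence-free encodings in their setting. Martiel and Martin [15] give a universal rule for graph dynamics which are synchronous and deterministic. Local multi-token machines exist for a concurrent language with shared state [4].

Several of our tools are classical. Ordered acquisition of coloured resources is from Lynch [14]. Covering arguments are due to Angluin [2], and were applied to acyclic graph grammars in [11]. Coupled simulation is from [20], and our correctness conditions refine criteria of Gorla [10]. The tension between bisimilarity and divergence appears in Nestmann and Pierce's encodings of choice [19]. The idea of comparing systems by their sets of pairwise conflicting steps comes from Mazza's work on event structures for nets (see [18]).

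## 2 Graph Rewriting and Combinators at a Glance

### 2.1 Nets

A *signature* is a finite set of symbols, each with finitely many numbered ports. A *net* consists of finitely many cells labelled by symbols, finitely many *free ports*, and a partition of all ports into pairs, called *wires*. It is *closed* if it has no free port. We write $|\rho|$ for the number of cells of $\rho$.

We describe a net by listing its cells $\alpha(x_1,\dots,x_n)$, where the $x_i$ name wires. An equation $x=y$ joins two wires. Loops containing no cell are discarded.

For the purpose of observation, every signature has an extra symbol $\checkmark$ without ports. A net is *successful* if it contains $\checkmark$.

### 2.2 Reduction

A *pattern* is a connected net with at least one cell and no $\checkmark$. A *rule* $L\to R$ consists of a pattern $L$ and any net $R$ with the same free ports. A *system* is a signature with finitely many rules. It is *acyclic* if every left-hand side, seen as a multigraph on its cells, is a tree. In a *multiport system*, each left-hand side consists of two cells joined by one wire between ports designated as *principal*.

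A *redex* of $\rho$ is a rule together with an injection of the cells of $L$ into those of $\rho$ which preserves symbols and wires between cells. Contracting it replaces these cells by $R$.

A *run* $\sigma$ is a finite sequence of contractions, with length $|\sigma|$ and last net $\mathrm{end}(\sigma)$. A *parallel step* is a run which contracts, in some order, pairwise disjoint redexes of its first net.

### 2.3 The Combinators

The symbols $\gamma,\delta$ have one principal and two auxiliary ports. The symbols $\varepsilon,\kappa$ have a principal port only. The *sensor* $\chi(l,r;s)$ has a left and a right principal port, and one auxiliary port.

A *term* is a wire name, or one of $\varepsilon$, $\kappa$, $\gamma(t,t')$, $\delta(t,t')$. It denotes a tree of cells whose principal ports point towards the root. The equation $t=t'$ wires two roots together. We use two kinds of tuple:

$$\langle\rangle=[\,]=\varepsilon,\qquad \langle t,\vec u\rangle=\gamma(t,\langle\vec u\rangle),\qquad [t,\vec u]=\gamma([\vec u],t).$$

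The system $\mathbf U$ has Lafont's six rules,

$$\begin{aligned}
\gamma(a,b)=\gamma(c,d)&\ \to\ a=d,\ b=c\\
\delta(a,b)=\delta(c,d)&\ \to\ a=c,\ b=d\\
\gamma(a,b)=\delta(c,d)&\ \to\ a=\delta(x,y),\ b=\delta(x',y'),\ c=\gamma(x,x'),\ d=\gamma(y,y')\\
\varepsilon=\gamma(a,b)&\ \to\ a=\varepsilon,\ b=\varepsilon\\
\varepsilon=\delta(a,b)&\ \to\ a=\varepsilon,\ b=\varepsilon\\
\varepsilon=\varepsilon&\ \to\ \emptyset,
\end{aligned}$$

four rules for $\kappa$, which serves as a duplicable seed for sensors,

$$\begin{aligned}
\kappa=\delta(a,b)&\ \to\ a=\kappa,\ b=\kappa & \kappa=\varepsilon&\ \to\ \emptyset\\
\kappa=\gamma(a,b)&\ \to\ \chi(l,r;a),\ b=\gamma(l,r)\quad & \kappa=\kappa&\ \to\ \checkmark,
\end{aligned}$$

and the *contact rule*

$$\chi(l,w;s),\ \chi(w,r;t)\ \to\ s=\langle\varepsilon,\langle l,o\rangle,\varepsilon,o\rangle,\quad t=\langle\langle r,o'\rangle,\varepsilon,\varepsilon,o'\rangle .$$

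In the contact rule, each sensor reports on which side it was touched, and returns the wire on its other side.

Thus $\mathbf U$ is a multiport system. The system $\mathbf U^\circ$ has, in addition, the *loop rule*

$$\chi(w,w;s)\ \to\ s=\langle\varepsilon,\varepsilon,o,o\rangle .$$

### 2.4 Why Locks are Not Enough

Consider a ring of identical cells, and a rule which consumes two neighbours. If every redex locks its left cell and waits for its right one, the ring deadlocks. If redexes give up and try again, they can do so forever. A translation that works cell by cell has no names with which to break the tie.

Sensors solve this example, because a contact consumes two of them at once. Two difficulties remain in general. First, a redex may have many cells, each wanted by many other redexes. Second, a path that looks like a redex may visit the same cell twice. In $\mathbf U$, a sensor wired to itself along such a path waits forever, and it has no third principal port through which to be recalled. This wait must not block any real redex.

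## 3 Translations and Faithfulness

A *translation* of a system $\mathbf S$ into a system $\mathbf T$ assigns to each symbol of $\mathbf S$ with $n$ ports a net of $\mathbf T$ with $n$ free ports, and sends $\checkmark$ to itself. It extends to nets by substitution, so it commutes with plugging nets into contexts. We can therefore state correctness for closed nets.

**Definition 1.** A map $F$ from closed nets of $\mathbf S$ to closed nets of $\mathbf T$ is *faithful* if there is a constant $K$ such that, for every $\rho$, we have $|F\rho|\le K|\rho|$ and the following. There is a prefix-monotone *read-back* $\sigma\mapsto\sigma^\flat$ from runs of $F\rho$ to runs of $\rho$, and a set of *settled* runs of $F\rho$, satisfying:

- **(F1)** The empty run is settled, and its read-back is empty.
- **(F2)** Every run satisfies $|\sigma|\le K(|\rho|+|\sigma^\flat|)$.
- **(F3)** If $\sigma$ is settled and $\tau$ is a parallel step from $\mathrm{end}(\sigma^\flat)$, then $\sigma$ extends by at most $K$ parallel steps to a settled run with read-back $\sigma^\flat\tau$.
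- **(F4)** Every run has a settled extension.
- **(F5)** If $\mathrm{end}(\sigma)$ is successful, so is $\mathrm{end}(\sigma^\flat)$. The converse holds when $\sigma$ is settled.

Condition (F2) bounds the work under every scheduler. Condition (F3) says that all choices, and all parallelism, are available after a settled run.

**Theorem 1 (Universality).** *Every acyclic system has a faithful translation into $\mathbf U$. Every system has a faithful translation into $\mathbf U^\circ$.*

The proof occupies Sections 4 to 7. We first record what faithfulness implies. A relation is a *coupled simulation* if, whenever it contains $(\rho,\pi)$:

- each step $\rho\to\rho'$ is matched by some $\pi\to^*\pi'$ with $(\rho',\pi')$ in the relation;
- if $\rho$ is successful, then $\pi$ reduces to a successful net;
- there is $\pi\to^*\pi'$ with $(\pi',\rho)$ in the relation.

**Proposition 1.** *Let $F$ be faithful. Then $\rho$ has an infinite reduction iff $F\rho$ has one, and $\rho$ has a normal form iff $F\rho$ has one. Runs ending in normal forms are read back as such runs. Some coupled simulation relates $\rho$ and $F\rho$ in both directions.*

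*Proof.* Infinite reductions are preserved by (F3) and reflected by (F2).

If $\mathrm{end}(\sigma)$ is normal, then $\sigma$ is settled by (F4), so $\mathrm{end}(\sigma^\flat)$ is normal by (F3). Conversely, a run of $\rho$ to normal form is some $\sigma^\flat$ by (F3). The extensions of $\sigma$ have bounded length by (F2), so one of them ends in a normal form.

For the last claim, take all pairs $(\mathrm{end}(\sigma),\mathrm{end}(\sigma^\flat))$, and all pairs $(\mathrm{end}(\sigma_1^\flat),\mathrm{end}(\sigma))$ with $\sigma_1$ a settled extension of $\sigma$. Steps are matched by monotonicity for the first kind, and by (F3) for the second. Success is matched by (F5). For the third clause, use (F4) for the first kind, and reduce to $\mathrm{end}(\sigma_1)$ for the second. ∎

**Lemma 1.** *Faithful maps compose.*

*Proof.* Compose the read-backs, and call $\sigma$ settled if both $\sigma$ and $\sigma^\flat$ are. Condition (F3) follows by realising each intermediate parallel step in turn. For (F4), first settle $\sigma$. Then choose a settled extension of its read-back, and realise it by (F3). The other conditions are immediate. ∎

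From now on, *bounded* means bounded by a constant depending only on the system being translated.

## 4 The Rewriting Protocol

### 4.1 Process Systems

We write the protocol in an intermediate class of systems, with two sorts of wire. A *channel* has a write end and a read end. A *contact* has a left end and a right end. Each port of each symbol holds one of these four kinds of end, and we consider only nets and rules that respect this.

A *process system* has three kinds of cell besides $\checkmark$:

- A *message* has one principal port, holding a write end. Its other ports hold the ends it carries.
- An *agent* has any number of principal ports, each holding a read end. There is exactly one rule for each agent, each of its principal ports, and each message facing that port.
- A *sensor* $\chi(l,r;s)$ holds a left end, a right end and a write end.

Sensors *fire* by the rule

$$\chi(l,w;s),\ \chi(w,r;t)\to\mathsf{Right}(s;l),\ \mathsf{Left}(t;r).$$

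A process system may also have the loop rule $\chi(w,w;s)\to\mathsf{Loop}(s)$. The three messages shown are called *outcomes*.

We describe agents as states of finite programs holding boundedly many ends. A program listens on several channels and reacts to one message at a time. In one reaction it may send messages, join ends, and create wires, sensors and other programs. We use the following vocabulary.

- To *drop* an end is to attach it to an agent with no principal port. Ends that are no longer needed are dropped, and unspecified reactions drop everything.
- A left or right *lead* of a sensor is the far end of the contact at that port. Joining a left lead to a right lead wires the two ports together.
- To *trigger* an end of a contact is to attach it to a new sensor whose other ports lead to dropped ends. Triggering a lead allows its sensor to fire on that side.
- A *stream* is a sequence of messages, each carrying the read end of the next channel. Joining the read end of one stream to the write end of another concatenates them.

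### 4.2 States

Fix a system $\mathbf S$. The process system we define has the loop rule iff $\mathbf S$ is not acyclic.

**Roles.** Choose a rooted spanning tree for the pattern of each rule. The cells of the pattern are the *proper roles* of the rule. For each wire between cells that is outside the tree, say from $u$ to $v$, add a further role. It is a child of $u$ along that wire, and it *stands for* $v$. A proper role stands for itself.

Each role has the symbol of the cell it stands for. Each non-root role $u$ has a parent $p(u)$, whose port $i_u$ is wired to port $j_u$ of $u$. Different rules have disjoint sets of roles. Fix a total order on all roles, with parents before children, and a total order on the pairs $u<v$ of proper roles.

The redexes of a rule correspond exactly to the maps $a$ from its roles to cells such that:

- **(R1)** $a$ preserves symbols, and port $i_u$ of $a(p(u))$ is wired to port $j_u$ of $a(u)$ for every non-root $u$;
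- **(R2)** $a(u)=a(v)$ iff $u$ and $v$ stand for the same cell.

If $\mathbf S$ is acyclic, (R2) asks only for inequalities.

**Cables.** A wire of the source net is represented by two opposite streams for each non-root role. The stream ends belonging to one source port form its *cable*.

**Managers.** A source cell $c$ other than $\checkmark$ is represented by a *manager*. A manager is initially *live*, and may become *dead*. While live, it holds the cables of $c$. It also has the following.

- *Slots.* There is a slot $(j,u)$ for each port $j$ of $c$ and each non-root role $u$. It *fits* if $j=j_u$ and $c$ has the symbol of $u$. There is also a fitting slot for each root role with the symbol of $c$. So there is at most one fitting slot per role, called *the slot $u$ of $c$*. A slot is free or has one *occupant*, with which it shares a command stream and an alarm channel.
- *Registers.* For each pair $u<v$ of roles of the same rule, there is a register. It is initially empty and can hold a left lead.
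- *Forks.* For each pair $u<v$ of proper roles, of the same rule or not, there is a fork.

A fork is a sensor together with an agent reading its outcome. Each of its two sides has a *handle*, which consists of the lead on that side and the read end of a grant channel. The left handle of fork $(u,v)$ is kept with slot $u$, and the right handle with slot $v$. A handle is dropped if there is no such slot.

When the sensor fires on one side, the agent sends a *grant* to that side. The grant carries a new handle and a channel for the reply *done*. On receiving *done*, the agent attaches a new sensor to the contact of the new handle and to the contact returned from the other side. Hence a fork is granted to at most one side at a time.

### 4.3 Transition Rules

The occupants of slots are programs called *attempts*. Each tries to find and contract one redex.

**Managers.** Whenever a root slot of a live manager is free, at creation or after a release, the manager at once creates an attempt to occupy it.

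While a manager is live and its slot $(j,u)$ is free, it listens to the incoming stream $u$ at port $j$. When it reads a request, the attempt that issued the request becomes the occupant. The manager answers by telling it whether the slot fits. Every new occupant receives the command stream, alarm channel and handles of its slot.

Live or dead, a manager listens to all its occupants, and serves each command in one step:

| Command | Effect |
|---|---|
| $\mathsf{find}(u)$ | If live, write a request carrying the attempt's answer channel on the outgoing stream $u$ at port $i_u$. |
| $\mathsf{put}(u,v,e)$ | Store the lead $e$ in register $(u,v)$, dropping its old content, and acknowledge. |
| $\mathsf{get}(u,v)$ | Answer with the content of register $(u,v)$, and empty it. |
| $\mathsf{check}$ | Answer *live* or *dead*. |
| $\mathsf{take}$ | Become dead, send an alarm to every occupant, and answer with the cables. |
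| $\mathsf{release}$ | Take back the handles, and free the slot. |

**Attempts.** We write $a(u)$ for the cell at which attempt $a$ has obtained a slot for role $u$. This notation is for the proofs only, since the attempt knows no name for the cell. An attempt runs through five stages.

1. **Search.** For each non-root role $u$ of its rule, in order, send $\mathsf{find}(u)$ through the slot of $p(u)$, and wait† for the answer. If the slot obtained does not fit, wait† forever.

2. **Test.** For each pair $u<v$ of its roles, create a sensor and put its left lead in register $(u,v)$ of $a(u)$. After the acknowledgement, get the content of register $(u,v)$ of $a(v)$.
   - If the register was empty, the verdict is *different*.
   - Otherwise, join the lead obtained to the sensor's right lead, and wait† for the verdict.

   A separate agent reads the sensor's outcome. It sends the verdict *equal* for $\mathsf{Loop}$, and *different* otherwise. On $\mathsf{Right}$, it also triggers the returned left contact. If a verdict contradicts (R2), the attempt waits† forever.

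3. **Start.** Send a message to itself, and wait† for it. Reading it is a *start step*. The attempt is *engaged* from then until it halts.

4. **Lock.** Go, in the fixed order, through the pairs $u<v$ of proper roles of which at least one belongs to its rule.
   - If both do, join the left lead of fork $(u,v)$ at $a(u)$ to the right lead of fork $(u,v)$ at $a(v)$, and wait for both grants.
   - If only one does, trigger the lead of the corresponding handle, and wait for the grant.

5. **Commit.** Send $\mathsf{check}$ for each proper role. If all answers are *live*, send $\mathsf{take}$ for each proper role and collect the cables. The reaction to the last cable answer is the *commit step*, which builds the right-hand side $R$:
   - it creates managers and streams for the cells and internal wires of $R$, copying any $\checkmark$;
   - it connects the cables of the pattern's free ports as $R$ prescribes, joining two cables if $R$ wires their ports together;
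   - it drops the other cables.

   In that step, or after an answer *dead*, send *done* for all grants, release all slots and halt.

During a wait marked †, the attempt also listens to its alarms. On an alarm it *aborts*, releasing all its slots. If it has an unanswered $\mathsf{find}$, it goes on waiting for the answer, and then releases that slot too.

All these programs have finitely many states and hold boundedly many ends, so they define a process system. Let $A\rho$ be the net of managers and empty streams that represents $\rho$, with the cells $\checkmark$ of $\rho$ copied.

## 5 Soundness

Along a run of $A\rho$ we maintain a *current net*. It is initially $\rho$, and each commit step contracts in it the redex given by the committing attempt. Its cells are called *present*.

We must show that this redex exists. The three lemmas below are proved together, by induction on the run, with the following invariant:

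> Live cells are present. For each wire of the current net, the cables of its two ports are the opposite ends of the same streams.

Only commit steps reconnect cables. A commit step that contracts a redex preserves the invariant by construction.

**Lemma 2 (Adjacency).** *Suppose that $a$ occupies slot $(j,u)$ of $d$, and that $c=a(p(u))$ and $d$ are present. Then port $i_u$ of $c$ is wired to port $j$ of $d$. If $a$ still occupies its slot $p(u)$ at $c$, then the stream $u$ from $c$ to $d$ along this wire is empty.*

*Proof.* The request was written by $c$. As long as $c$ is present, its outgoing stream is never dropped, and concatenation can extend it only at the reading side. So the request was read by the cell then wired to port $i_u$ of $c$. A wire between two cells is unchanged as long as both are present, which proves the first claim.

Anything behind the request in that stream was written later by $c$, on a command from the occupant of its slot $p(u)$. If that occupant is still $a$, there is no such message, because $a$ sends $\mathsf{find}(u)$ only once. ∎

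**Lemma 3 (Tests).** *Every verdict is correct. While an attempt waits for a verdict on $(u,v)$, a step leading to that verdict is enabled, unless $a(u)=a(v)$ and the loop rule is absent.*

*Proof.* Suppose $a(u)=a(v)$. Only the occupants of slots $u$ and $v$ use register $(u,v)$, and $a$ occupies both. So $a$ gets its own lead back. Until then, neither lead of its sensor was attached to a principal port. Afterwards the sensor is wired to itself. The verdict is therefore *equal* if the loop rule is available, and there is no verdict otherwise.

Suppose $a(u)\ne a(v)$. Leads never move from one register to another, so $a$ gets either nothing or the left lead of another test sensor. The verdict can only be *different*.

That other sensor cannot have fired on the left, or by the loop rule, while its lead was unused. If it fires on the right, before or after the join, its agent replaces it by a trigger, even if its attempt has aborted. So the sensor of $a$, unless it has already fired, has a contact enabled after at most one step of that agent. Firing on either side produces the verdict. ∎

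**Lemma 4 (Soundness).** *Every commit step contracts a redex of the current net.*

*Proof.* Two distinct attempts $a,b$ in stage 5 cannot have $a(u)=b(v)$ for proper roles $u,v$. If $u=v$, they would occupy the same slot. If $u\ne v$, they would both hold the fork for these two roles at that cell.

A cell dies only by serving $\mathsf{take}$, and the sender remains in stage 5 until it has the answer. A cell leaves the current net only by the commit of the attempt that took it. Hence the cells that answered *live* to $a$ are taken by no other attempt, and are present when $a$ commits.

By Lemma 3, $a$ satisfies (R2), so the cells of its other roles are present too. All its slots fit, so Lemma 2 gives (R1). ∎

Define $\sigma^\flat$ as the sequence of redexes contracted by the commit steps of $\sigma$.

**Lemma 5 (Cost).** *This read-back satisfies (F2).*

*Proof.* Charge the following steps to an attempt:

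- its own steps;
- the steps in which managers read its commands and requests;
- the firings on contacts that it joins or triggers;
- the steps of its test agents, and the steps of fork agents for its grants.

A firing consumes its contact, and the attempt's program has no unbounded loop. So every step is charged, and each attempt is charged boundedly often.

Each cell creates boundedly many attempts at its birth. Any other attempt replaces one that released its root slot. An attempt does that only if some cell died while the attempt occupied one of its slots. A cell dies at most once, and has boundedly many occupants at that time.

The number of attempts is thus linear in the number of cells ever present, which is $O(|\rho|+|\sigma^\flat|)$. ∎

## 6 Adequacy

It remains to show that the protocol misses no redex. Call a reachable net *quiet* if only start steps are enabled in it.

**Lemma 6.** *In a quiet net:*

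1. *no attempt is engaged, and all present cells are live;*
2. *no occupant has aborted, has a dead cell or has an unanswered $\mathsf{find}$, and the streams of all current wires are empty;*
3. *for every redex of the current net, an attempt that has found this redex is waiting at stage 3.*

*Proof.* (1) Managers always serve commands, so every engaged attempt is waiting for a grant. If there is such an attempt, choose one, $a$, whose awaited pair $(u,v)$ is greatest. Its contact for this pair has not fired, since otherwise the grants would have been delivered.

That contact joins a fork to a trigger, or joins two forks. In the second case the forks belong to different cells, by Lemma 3. As the contact cannot fire, some fork involved has no sensor. It has therefore been granted to an attempt which has not sent *done*. This attempt is engaged and has passed the pair $(u,v)$, so it awaits a greater pair. This contradicts the choice of $a$.

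A present cell can be dead only while the attempt that took it is engaged. So all present cells are live.

(2) All answers and releases have been read, so an aborted attempt occupies nothing. Each occupant is therefore in a wait marked †. Slots are given out only by live cells, so any dead cell of the occupant would have sent it an alarm. Reading that alarm would be an enabled step.

Suppose that the stream $u$ into port $j$ of a present cell is nonempty. The cell is live, so its slot $(j,u)$ must be occupied. Lemma 2, applied to the occupant, says that the stream is empty, a contradiction.

An unanswered $\mathsf{find}$ of an occupant was served by a live cell. Its request would thus be lying in a stream of a current wire, which we have just excluded.

(3) Let $m$ be a redex. Its root cell is live, so the root slot has an occupant $a$. By Lemma 2 and induction on roles, $a$ agrees with $m$ and obtains fitting slots. It has finished its search by (2).

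By Lemma 3 its verdicts agree with (R2). None is missing, because (R2) demands an equality only when the loop rule is available. So $a$ is at stage 3. ∎

**Proposition 2.** *The map $A$ is faithful.*

*Proof.* Call a run settled if it is empty or ends in a quiet net. The size bound, (F1) and (F5) hold by construction, and (F2) is Lemma 5.

For (F4), perform steps other than start steps for as long as possible. Only attempts that are already engaged can commit, each at most once. By Lemma 5 this process ends.

For (F3), call a reachable net *fresh* if:

- no attempt is engaged;
- every occupant is unaborted and has only live cells;
- all streams of current wires are empty;
- apart from start steps, the only enabled steps serve the first commands of newly created attempts.

The net $A\rho$ is fresh. We claim that a fresh net becomes quiet in boundedly many parallel steps, none containing a start step.

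In each round, contract a maximal set of disjoint redexes other than start steps. No cell dies, no slot is released, and no attempt is created. By Lemma 2, no request waits for an occupied slot. A manager has boundedly many slots, so every program takes boundedly many steps during these rounds.

By maximality, an enabled step is postponed only when one of its participants takes another step. This can happen only boundedly often. By Lemma 3, each new attempt therefore advances within boundedly many rounds, until it reaches stage 3 or a permanent wait. The remaining steps charged to it are boundedly many, and are postponed only boundedly often too. This proves the claim.

Now take a quiet net and a parallel step $\tau$ of the current net. Start the attempts given by Lemma 6(3) for the redexes of $\tau$. They share no cell, and no other attempt is engaged. So they reach their commit steps independently, in boundedly many parallel steps. Perform the commit steps as one parallel step, in the order of $\tau$.

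Next let every alarmed attempt abort. By Lemma 6(2), none has an unanswered $\mathsf{find}$. Then let managers and forks read all $\mathsf{release}$ and *done* messages, of which each has boundedly many. The resulting net is fresh, and the claim completes the proof. ∎

## 7 From Processes to Combinators

### 7.1 Removing Multiple Principal Ports

A process system is *simple* if each agent has at most one principal port.

**Proposition 3.** *Every process system has a faithful map $B$ into a simple one. The map acts cell by cell, replacing each channel by two wires. The target has the loop rule iff the source has.*

*Proof.* Accompany each channel by a contact, its *bell*. The left end of the bell travels with the write end of the channel, and the right end with the read end.

A message is mapped to a message with its bell triggered. A sensor is mapped to a sensor with an agent that forwards the outcome and triggers the bell. An agent without principal ports remains such an agent.

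An agent with principal ports $p_1,\dots,p_n$, where $n\ge1$, is mapped to a *gadget* with the following parts.

- *Watcher $i$*, for $1\le i\le n$, is a sensor whose right port is on the bell of $p_i$, together with an agent. On $\mathsf{Right}$, the agent triggers the left lead of gate $i$, and reports *yes* with a new, already triggered bell. On $\mathsf{Left}$, it reports *no* with the bell that was returned.
- *Gate $i$*, for $1\le i\le n$, is a sensor. For $i>1$, an agent reads its outcome and then triggers the right lead of gate $i-1$. The right lead of gate $n$ is dropped.
- The *controller* holds all other ends of the original agent. It reads the outcome of gate 1, triggers the left leads of all watchers, and reads their reports in turn. It then reads $p_i$, for the least $i$ that reported *yes*. In this *final step* it becomes the image of the appropriate right-hand side, using the reported bells for the other $p_j$.

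Gate 1 fires only after some watcher has fired on the right, so some report is *yes*. A watcher reports *yes* only if a message is present on its channel. Conversely, once some watcher has fired on the right, the gadget can always run to its final step: the signal reaches gate 1, and every watcher then fires on one side or the other. What remains of the gadget afterwards is closed.

Read a gadget as the original agent until its final step, and read that step as the corresponding source step. Read firings of source sensors as themselves. Each source cell ever present accounts for boundedly many steps, which gives (F2).

Call a run settled if its last net is the image of the last net of its read-back, together with closed irreducible leftovers. For (F4), complete every gadget in which a watcher has fired, forward all pending outcomes, and reduce the leftovers.

For (F3), handle each chosen agent redex by firing only the relevant watcher on the right, and later all the others on the left. Disjoint redexes use disjoint gadgets. Perform the final steps and the chosen sensor firings as one parallel step, in the prescribed order. Then forward the outcomes and reduce the leftovers. The other conditions are immediate. ∎

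### 7.2 Codes

Call a step of $\mathbf U^\circ$ *deterministic* if it uses neither the contact rule nor the loop rule. We identify the two symmetric matches of a rule such as $\gamma\gamma$, which have the same result. Both cells of a deterministic redex have a single principal port, so it is disjoint from every other redex.

Write $\Rightarrow$ for a sequence of deterministic steps. A term is *closed* if each of its names occurs twice in it. The following facts hold by induction on terms.

- **(C1)** For tuples of equal length, $\langle\vec t\,\rangle=[\vec u]\ \Rightarrow\ t_1=u_1,\dots,t_n=u_n$.
- **(C2)** If $t$ is closed, then $\varepsilon=t\ \Rightarrow\ \emptyset$.
- **(C3)** If $t$ is closed and contains no $\delta$, then $\delta(a,b)=t$ reduces deterministically to two copies of $t$, at $a$ and $b$.

**Lemma 7.** *Let $\nu$ be a net over $\gamma,\delta,\varepsilon,\kappa$ with one free port $z$. There is a closed term $!\nu$ without $\delta$ such that*

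$$!\nu=D(t)\ \Rightarrow\ \nu,\ z=t,\qquad\text{where } D(t)=[t,x,x,\delta(y,y'),y,y'].$$

*Proof.* List the $\delta$ cells of $\nu$ as $d_j=\delta(a_j,b_j)$. List its other cells as $p_i=g_i$, where each $g_i$ is a term with one cell. Put

$$!\nu=\langle z,\langle\vec p\rangle,[\vec g],\langle\vec d\rangle,[\vec a],[\vec b]\rangle .$$

By (C1), the equation reduces to $z=t$, $\langle\vec p\rangle=[\vec g]$ and $\langle\vec d\rangle=\delta([\vec a],[\vec b])$. The second of these yields the cells $p_i=g_i$. In the third, $\delta$ commutes through the tuple and leaves a copy of itself at each $d_j$. By (C1), that copy is then connected to $a_j$ and $b_j$. ∎

Fix a simple process system. Number its messages $m_k$, and its agents $\alpha_i$ with one principal port. Let $\mathrm{sel}_k(t)$ be the tuple $[\varepsilon,\dots,t,\dots,\varepsilon]$ with $t$ in position $k$. Its length is the number of messages or of agents, as appropriate.

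Messages and agents are encoded by terms rooted at their principal ports:

$$\begin{aligned}
\ulcorner m_k(\vec x)\urcorner&=[\,\mathrm{sel}_k(D(\langle\langle\vec x\rangle,y,e\rangle)),\ y,\ e\,],\\
\ulcorner\alpha_i(\vec y)\urcorner&=\langle T_i,\langle\vec y\rangle,P\rangle .
\end{aligned}$$

Here $T_i=\langle !\nu_{i1},!\nu_{i2},\dots\rangle$ and $P=\langle T_1,T_2,\dots\rangle$, for nets $\nu_{ik}$ defined below. An agent without principal ports is encoded by one cell $w=\gamma(w,x)$ for each of its ports $x$. A sensor $\chi(l,r;z)$ is encoded by

$$\chi(l,r;s),\quad s=\big[\,[x,\ulcorner\mathsf{Left}(x)\urcorner],\ [y,\ulcorner\mathsf{Right}(y)\urcorner],\ \ulcorner\mathsf{Loop}\urcorner,\ z\,\big].$$

The symbol $\checkmark$ is encoded by itself.

Let $R$ be the right-hand side of the rule for $\alpha_i(\vec y)$ and $m_k(\vec x)$. The net $\nu_{ik}$ consists of $z=[[\vec x],[\vec y],e]$ together with $\ulcorner R\urcorner$, changed as follows:

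- each $\checkmark$ becomes $\kappa=\kappa$;
- each cell $\chi(l,r;s)$ becomes $\kappa=\gamma(s,\gamma(r,l))$;
- each encoded agent $\alpha_j(\vec w)$ becomes $\langle q,\langle\vec w\rangle,e'\rangle$, with an equation $e''=\mathrm{sel}_j(q)$.

The fresh wires $e',e''$ of all these agents are the leaves of a tree of $\delta$ cells rooted at $e$. If there are none, we put $e=\varepsilon$. Neither $P$ nor any $T_j$ occurs in $\nu_{ik}$, so the definition is not circular.

**Proposition 4.** *The encoding is a faithful map into $\mathbf U$, or into $\mathbf U^\circ$ if the source has the loop rule.*

*Proof.* We first simulate single steps. When an encoded agent meets an encoded message, (C1) and (C2) give

$$!\nu_{ik}=D(\langle\langle\vec x\rangle,\langle\vec y\rangle,P\rangle).$$

Lemma 7 and (C1) produce the body of $\nu_{ik}$, with $P$ at $e$. By (C3), $P$ is copied to every $e'$ and $e''$. Each $\mathrm{sel}_j$ then extracts $T_j$, and the rules for $\kappa$ restore sensors and $\checkmark$. The result is exactly $\ulcorner R\urcorner$. Likewise, a firing followed by (C1) and (C2) gives exactly the encoded outcomes.

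Each source step is thus simulated by one first step, followed by boundedly many deterministic steps. Moreover, the wires between principal ports in $\ulcorner\pi\urcorner$ are those of $\pi$. By the sorting, each joins an agent to a message, or a right port of a sensor to a left one. So every redex of $\ulcorner\pi\urcorner$ is the first step of such a simulation.

For arbitrary runs, we define $\sigma^\flat$ by induction, together with a *backlog*

$$\mathrm{end}(\sigma)\Rightarrow\ulcorner\mathrm{end}(\sigma^\flat)\urcorner .$$

Consider the redex contracted next. Deterministic redexes are disjoint from all others, so there are two cases.

- The backlog contracts it. Move that step to the front of the backlog and remove it, leaving $\sigma^\flat$ unchanged.
- It commutes with the whole backlog, and survives as a redex of $\ulcorner\mathrm{end}(\sigma^\flat)\urcorner$. Append the corresponding source step to $\sigma^\flat$, and the rest of its simulation to the backlog.

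The sum of $|\sigma|$ and the length of the backlog grows only in the second case, and then by a bounded amount. This gives (F2).

Call a run settled if its backlog is empty. Conditions (F1), (F4) and (F5) follow at once. For (F3), take the first steps of the chosen simulations in the prescribed order. Then complete these disjoint simulations in parallel. ∎

### 7.3 Proof of Theorem 1

By Lemma 1 and Propositions 2 to 4, the map $\rho\mapsto\ulcorner BA\rho\urcorner$ is faithful. It uses the loop rule only if $\mathbf S$ is not acyclic. It acts cell by cell, but represents a port by several wires: a list $\vec o$ for its outgoing streams and a matching list $\vec\imath$ for its incoming ones.

Bundle these into the single port $\gamma(\langle\vec o\rangle,[\vec\imath\,])$. This gives a translation in the sense of Section 3. By the $\gamma\gamma$ rule and (C1), two facing bundles connect the outgoing wires of each to the incoming wires of the other.

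The translation of $\rho$ therefore reduces deterministically to $\ulcorner BA\rho\urcorner$. This takes $O(|\rho|)$ steps, which form boundedly many parallel steps. Use this reduction as the initial backlog in Proposition 4, and count the empty run as settled too. The proof of that proposition goes through, the initial backlog being performed first in (F3). ∎

## 8 The Limits of Universality

### 8.1 Cycles

An *$n$-fold covering* of closed nets is an $n$-to-one covering map of the underlying multigraphs which preserves symbols and port numbers.

**Lemma 8.** *Translations preserve $n$-fold coverings. In an acyclic system, if $\rho'$ is an $n$-fold cover of $\rho$ and $\rho\to\pi$, then $\rho'$ reduces in $n$ steps to an $n$-fold cover of $\pi$.*

*Proof.* A single cell, or a tree of cells, lifts to $n$ disjoint copies. Replacing it and each of its copies by the same net preserves the covering. ∎

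**Theorem 2.** *Let $L$ be any pattern with a cycle. Consider the system whose only rule is $L\to L,\checkmark$, and whose signature has an additional symbol with one port. No translation of it into an acyclic system both preserves and reflects the reachability of success. The same holds for the existence of an infinite reduction.*

*Proof.* Close $L$ with cells of the additional symbol. The resulting net $\rho$ can succeed and can diverge.

Free groups are residually finite, so $\rho$ has a finite cover $\rho'$ with no cycle of length at most $|L|$. This cover has no redex, so it can neither succeed nor diverge. By Lemma 8, however, any successful or infinite reduction of the translation of $\rho$ lifts to the translation of $\rho'$. ∎

**Corollary 1.** *A pattern $L$ is a tree iff every system whose left-hand sides are all $L$ translates faithfully into some multiport system. In that case $\mathbf U$ suffices.*

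### 8.2 Bisimilarity

Let $\approx$ be an equivalence on nets which is a weak bisimulation for reduction, for any choice of observations. An *$n$-way choice* is a net with exactly $n$ one-step reducts, which are normal, pairwise inequivalent, and inequivalent to the net itself. Given $n$ distinguishable results, a cell with $n$ principal ports, each facing a partner, provides one.

**Theorem 3.** *For every system $\mathbf T$ there is an $n$ such that every net of $\mathbf T$ equivalent to an $n$-way choice has an infinite reduction.*

*Proof.* Let $b$ be the total number of cells in the left-hand sides of $\mathbf T$. Patterns are connected and ports are numbered, so a redex is determined by its rule and the image of any one cell. Hence a redex overlaps at most $b^2$ redexes, itself included. Take $n>b^2$.

Suppose that a net without infinite reductions is equivalent to a choice with results $\pi_1,\dots,\pi_n$. It reduces to a net $\theta$ which is still equivalent to the choice, while none of its one-step reducts is. Each such reduct is equivalent to some $\pi_i$, and then so are all its own reducts.

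Every $\pi_i$ arises in this way, from some redex $e_i$ of $\theta$. If $e_i$ and $e_j$ were disjoint for $i\ne j$, contracting both would give a net equivalent to both $\pi_i$ and $\pi_j$. So these $n$ redexes overlap pairwise, a contradiction. ∎

Thus no finite system is universal up to weak bisimilarity without introducing divergence, as soon as arbitrarily many results can be told apart.

### 8.3 Local Token Machines

A *token semantics of radius $k$* gives each cell of a closed net a state from an arbitrary set, for instance the multiset of tokens at its ports. The net itself never changes. A transition picks a cell and changes the states within distance $k$ of it.

The semantics is *anonymous* if initial states depend only on symbols, and the available transitions depend only on the isomorphism type of that centred neighbourhood with its states. It is *adequate* if the machine of a net has a finite maximal computation exactly when the net has a normal form.

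**Theorem 4.** *No anonymous token semantics of finite radius is adequate for $\mathbf U$.*

*Proof.* Take two symbols $\alpha,\iota$ with two ports each. Take the rule $\iota(x,y)\to x=y$, and the rule rewriting $\alpha(x,w),\alpha(w,y)$ to itself.

Let $\rho$ be an oriented ring of one $\alpha$ and $2k+2$ cells $\iota$. It has the normal form $\alpha(w,w)$. Its connected double cover $\rho'$ is a ring with two cells $\alpha$, and has no normal form.

Translate both nets by Theorem 1, obtaining $\pi$ and its double cover $\pi'$. By Proposition 1, $\pi$ has a normal form and $\pi'$ has none.

In our translation, every free port of a translated symbol is attached to a cell. A neighbourhood of radius $k$ in $\pi$ therefore does not go round the ring. It lifts to two disjoint isomorphic neighbourhoods in $\pi'$.

Take a finite maximal computation on $\pi$, and perform each of its transitions in both copies. At the end, every cell of $\pi'$ has the same state as its image. Any transition still possible in $\pi'$ would then be possible in $\pi$. So the machine of $\pi'$ has a finite maximal computation, contradicting adequacy. ∎

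## 9 Discussion

The machines of [5] have nonlocal transitions, and their tokens carry the names of their origins. Theorem 4 shows that, for $\mathbf U$, one cannot do without both features. The obstacle is the one met in Section 2.4: an anonymous local observer cannot tell whether a long path ends at the cell where it began. Reduction can make this distinction, because it shortens the path to a wire.

Three limitations should be noted. First, $\mathbf U$ is not Mazza's system, and we do not claim Theorem 1 for his cell $\delta_2$. Our translation also leaves inert vicious circles, which [5] counts as divergent, so the adequacy theorem of that paper does not transfer directly. Second, we do not collect garbage, so space is bounded only through time. Third, signatures are finite and wires have two ends. Calculi in which a name has unboundedly many occurrences, such as the $\pi$-calculus, must be presented in this form before Theorem 1 applies.

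## 10 Conclusions

One finite multiport system implements all rewriting of tree patterns, and one more rule extends this to all connected patterns. As in Lafont's theorem, the translations preserve termination, complexity and parallelism. The restriction to trees for multiport targets, and the loss of weak bisimilarity, are both unavoidable. It remains open whether the translations can also be made to preserve space.
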